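\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^{d-1}}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pt}{\partial_t}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\Ev}{E_{\mathrm{vol}}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Two-phase flow with arbitrary contact angle]{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with arbitrary contact angle and viscosities, and its failure at singular contact lines}
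\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two immiscible viscous fluids with surface tension fill a container and slip freely along its wall. Their interface meets the wall at Young's angle. We prove that varifold solutions obey a weak-strong uniqueness principle in two and three dimensions, for every angle in $(0,\pi)$ and all densities and viscosities. The strong solution may be singular at the contact line. Its velocity gradient and curvature must be bounded, but the derivatives of the next order need only lie in weak $L^2$.

This threshold is sharp. The theorem admits velocity singularities of order $r^\lambda$ at the contact line for all $\lambda\geq1$. For each angle other than ninety degrees, and for $\lambda<1$ arbitrarily close to $1$, we exhibit an unforced pipe flow with a singularity of order $r^\lambda$ which shares its initial data with a continuum of varifold solutions.
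\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
A weak-strong uniqueness principle says that a weak solution cannot depart from a regular solution with the same data. For one viscous fluid this goes back to Leray, Prodi and Serrin; see the survey \cite{Wiedemann}. For two fluids with surface tension, Abels \cite{Abels} constructed global varifold solutions in $\R^d$. Fischer and Hensel \cite{FH} proved weak-strong uniqueness and a H\"older stability estimate for them, allowing different viscosities.

Hensel and Marveggio \cite{HM} treated an interface which touches the wall of a container. Their theorem requires $d=2$, equal viscosities and a contact angle of ninety degrees. For $d=3$ their result is conditional. They also ask for a $C^3$ interface and for bounded second derivatives of the velocity in each phase. This is more than the $L^p$ existence theory of K\"ohne, Pr\"uss and Wilke \cite{KPW,Wilke} provides up to the initial time. At a contact line, moreover, singularities are to be expected; see \cite{FKB,GKLMS} for models with wall friction.

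We remove the restrictions on the dimension, the viscosities and the angle. We also determine which power-type singularities at the contact line are compatible with weak-strong uniqueness.

\subsection{Strong PDE formulation of the two-phase fluid model}
Let $d\in\{2,3\}$, and let $\Om$ be a bounded smooth domain in $\R^d$ or in $\R^{d-1}\times(\R/\mathbb Z)$. The second option describes periodic pipes. Let $\nu$ be the inner unit normal of $\pO$. The indicator function of the fluid ``$+$'' is $\chi$, and
\[
\rho(\chi)=\rho^+\chi+\rho^-(1-\chi),\qquad \mu(\chi)=\mu^+\chi+\mu^-(1-\chi),\qquad \rho^\pm,\mu^\pm>0 .
\]
The interface $I$ has unit normal $n$ pointing into $\{\chi=1\}$, mean curvature $H_I=-\Div_I n$ and surface tension $\sigma>0$. With $\DD v=\frac12(\nabla v+\nabla v^{\mathsf T})$, the equations are
\begin{align*}
\rho(\chi)(\pt v+v\cdot\nabla v)&=\Div\big(2\mu(\chi)\DD v-p\Id\big)+\sigma H_I\nabla\chi,\\
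\Div v&=0,\qquad \pt\chi+v\cdot\nabla\chi=0 .
\end{align*}
On the wall we impose complete slip: $v\cdot\nu=0$, and $(\DD v)\nu$ is parallel to $\nu$. On the contact set we impose Young's law
\begin{equation}\label{young}
n\cdot\nu=\cos\alpha\quad\text{on }I\cap\pO,\qquad\alpha\in(0,\pi).
\end{equation}
Thus $\alpha$ is the opening angle of the fluid ``$-$''. The wall contributes $\sigma\cos\alpha\int_{\pO}\chi$ to the energy.

\subsection{Varifold solutions with a general contact angle}
Consider a bounded sequence $\chi_k\to\chi$ in $BV(\Om;\{0,1\})$. Along a subsequence, the interfaces converge to an oriented varifold $V$ on $\overline\Om$, and the traces of $\chi_k$ converge weakly to some $b\colon\pO\to[0,1]$. The function $b$ need not be the trace of $\chi$, since interface may collapse onto the wall. Passing to the limit in the divergence theorem gives
\[
\int\psi\cdot s\dd V(x,s)=\int_\Om\psi\cdot\mathrm d\nabla\chi+\int_{\pO}(\chi-b)\,\psi\cdot\nu .
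\]
Hence the mass of $V$ on the wall dominates $|b-\chi|$. We add $b$ and this inequality to the solution concept of \cite{Abels,HM}; see \cite{HS} for a related notion for Mullins--Sekerka flow. If $\alpha=\pi/2$, then $b$ drops out, and every varifold solution of \cite{HM} is one in our sense. We do not address existence for general data.

\subsection{Weak-strong uniqueness for varifold solutions}
We use the relative entropy of \cite{FH,HM}, which has a precursor in \cite{JS}. It compares the varifold with an extension $\xi$ of the strong normal. The boundary condition $\xi\cdot\nu=\cos\alpha$ comes from work on mean curvature flow \cite{HL,HMo}. From \cite{FH} we also take the following idea. If the error has size $\eps^2$, one mollifies the height of the weak interface at scale $\eps$ and moves the kink of the strong velocity to that height.

Our implementation differs in three ways. First, $\xi$ is obtained by rotating the normal along curves tangent to the wall. This works for all angles and needs no decomposition into wedges. Second, we move the entire strong velocity, and we test the strong equation with the velocity error moved back. The pressure and the acceleration are therefore never differentiated. Third, incompressibility is restored by an explicit potential which respects the wall. The displacement is a regularized distance in the manner of \cite{Lieberman}, and the potential is a paraproduct in the spirit of \cite{Bony}.

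The counterexample rests on the classical corner singularities of transmission problems \cite{Kellogg}. A diffuse varifold acts as an extra stress. Where the strain is large enough, the energy which this stress extracts from the flow pays for the mass of the varifold. A similar balance for Reynolds stresses in the Euler equations is used in \cite{Converse}.

\section{Main results}

\subsection{Weak-strong uniqueness, stability and sharpness}
The solution concepts are defined in Subsection~\ref{sec:def}. Given a strong solution with interface $I_v$, fix a Lipschitz extension $\bar n$ of its normal to $\overline\Om\times[0,T]$. We measure the error by
\begin{align*}
E(t):={}&\int_\Om|u-v|^2\dd x+\int_{\Om\times\Ss}\big(|s-\bar n|^2+\dist^2(x,I_v(t))\big)\dd V_t\\
&+|V_t|(\pO)+\int_\Om|\chi_u-\chi_v|\dist(x,I_v(t))\dd x .
\end{align*}
For $\alpha=\pi/2$, the first three terms are comparable to the relative entropy of \cite{HM}. The last term is a bulk error.

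\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\alpha\in(0,\pi)$ and $\rho^\pm,\mu^\pm,\sigma>0$. Let $(\chi_v,v)$ be a strong solution on $[0,T]$ in the sense of Definition~\ref{def:strong}. There are $C>0$ and $\kappa\in(0,1]$ such that every varifold solution $(\chi_u,u,V,b)$ in the sense of Definition~\ref{def:var} satisfies
\[
E(t)\leq C\big(E(0)^\kappa+E(0)\big)\qquad\text{for a.e. }t\in[0,T].
\]
If the strong solution is regular, one may take $\kappa=1$.

If the initial data agree, then for a.e.\ $t$ we have $u=v$, $\chi_u=\chi_v$, $b=\chi_v|_{\pO}$ and $V_t=(|\nabla\chi_v|\llcorner\Om)\otimes\delta_n$.
\end{theorem}

Let $r_c$ be the distance to the contact set, and consider the bounds
\begin{equation}\label{order}
|\nabla v|\leq C(1+r_c^{\lambda-1}),\qquad|\nabla^2v|\leq Cr_c^{\lambda-2}\qquad\text{in each phase.}
\end{equation}
The contact set has codimension two, so $r_c^{-1}\in L^{2,\infty}(\Om)$. For $\lambda\geq1$, the bounds \eqref{order} therefore imply the requirements on $\nabla v$ and $\nabla^2v$ in Definition~\ref{def:strong}. No $\lambda<1$ suffices, as the following flows show.

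Let $\mathbb B\subset\R^2$ be the unit disc, $\Om=\mathbb B\times(\R/\mathbb Z)$ and $\chi_v=1_{\{x_2<\cos\alpha\}}$. Let $\psi$ be a nonconstant Neumann eigenfunction,
\[
-\Div(\mu(\chi_v)\nabla\psi)=\Lambda\rho(\chi_v)\psi\quad\text{in }\mathbb B .
\]
We call $v=e^{-\Lambda t}\psi(x_1,x_2)e_3$, with $p=0$, a \emph{parallel flow}. Let $\lambda_*$ be the least positive root of
\begin{equation}\label{root}
\sin(\lambda\pi)=\frac{\mu^--\mu^+}{\mu^-+\mu^+}\,\sin\big(\lambda(\pi-2\alpha)\big).
\end{equation}

\begin{theorem}\label{thm:counter}
Every parallel flow satisfies \eqref{order} with $\lambda=\min\{\lambda_*,1\}$. It satisfies all conditions of Definition~\ref{def:strong}, except possibly the bounds on $\nabla v$ and $\nabla^2v$.
\begin{itemize}
\item[i)] If $(\mu^--\mu^+)\cos\alpha\leq0$, then $\lambda_*\geq1$. Every parallel flow is then the only varifold solution with its initial data.
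\item[ii)] If $(\mu^--\mu^+)\cos\alpha>0$, then $\frac12<\lambda_*<1$. Some parallel flow then shares its initial data with a continuum of varifold solutions, whose velocities are pairwise different on every interval $(0,t)$.
\end{itemize}
\end{theorem}

For fixed $\alpha\neq\pi/2$, equation \eqref{root} gives $\lambda_*\to1$ as $\mu^-/\mu^+\to1$. So Theorem~\ref{thm:main} fails at each such angle if the bounds on $\nabla v$ and $\nabla^2v$ are replaced by \eqref{order} with any $\lambda<1$. The additional varifolds in ii) are not rectifiable. We make no claim about non-uniqueness among rectifiable varifolds, in the plane, or for equal viscosities.

\subsection{Quantitative stability by a relative entropy approach}
Fix a varifold solution. Let $\mathcal T\ni0$ be a set of times of full measure at which all relations of Definition~\ref{def:var} hold. Let $\mathcal D(t)\geq0$ be the defect in the energy inequality \eqref{energy}, and put
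\[
F:=E+\mathcal D .
\]
Keeping track of $\mathcal D$ allows us to restart estimates at any time in $\mathcal T$.

\begin{definition}[Admissible pair]\label{def:adm}
A pair of vector fields $(\xi,X)$ on $\overline\Om\times[t_1,t_2]$ is \emph{admissible} if:
\begin{itemize}
\item $\xi$ and $\nabla\xi$ are Lipschitz in $(x,t)$, $|\xi|\leq1$, and $\xi\cdot\nu=\cos\alpha$ on $\pO$;
\item $X\in L^\infty_tW^{1,\infty}_x\cap H^1_tL^{4/3}_x$ is solenoidal and tangential.
\end{itemize}
\end{definition}

For such a pair we set $z:=u-X$ and define the relative entropy
\begin{align*}
\mathcal E:={}&\int_\Om\frac{\rho_u}2|z|^2+\sigma\int_{\Om\times\Ss}(1-s\cdot\xi)\dd V_t\\
&+\sigma|V_t|(\pO)+\sigma\cos\alpha\int_{\pO}(b-\chi_u)+\mathcal D .
\end{align*}
We also define
\begin{align*}
Q(x,s,t)&:=-s\cdot(\nabla X)(s-\xi)-s\cdot(\pt\xi+X\cdot\nabla\xi),\\
\overline Q(x,s,t)&:=\limsup_{r\to0}\fint_{B_r(x)}|Q(x',s,t)|\dd x'.
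\end{align*}
The average is needed because $\nabla X$ exists only Lebesgue-almost everywhere.

\begin{proposition}[Relative entropy inequality]\label{prop:rei}
Let $t_1<t_2$ belong to $\mathcal T$ and let $(\xi,X)$ be admissible. With $C=C(\Om,\sigma)$,
\[
\mathcal E(t_2)+\int_{t_1}^{t_2}\!\!\int_\Om2\mu_u|\DD z|^2\leq\mathcal E(t_1)+\int_{t_1}^{t_2}\big(R_{\mathrm{bulk}}+CR_{\mathrm{surf}}\big)\dd t,
\]
where
\begin{align*}
R_{\mathrm{bulk}}&:=-\int_\Om\rho_u(\pt X+u\cdot\nabla X)\cdot z-\int_\Om2\mu_u\DD X:\nabla z+\sigma\int_\Om\chi_u\,z\cdot\nabla\Div\xi,\\
R_{\mathrm{surf}}&:=\int_{\Om\times\Ss}\overline Q\dd V_t+\|X\|_{W^{1,\infty}}|V_t|(\pO).
\end{align*}
\end{proposition}

Let $K\in L^2(0,T)$ be the function in \eqref{K}. For $0<\delta\leq1$, set $L(\delta):=1$ if the strong solution is regular, and $L(\delta):=\log(2/\delta)$ otherwise. In Sections~\ref{sec:xi}--\ref{sec:rem} we construct an admissible pair which gives the following.

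\begin{proposition}[Short-time estimate]\label{prop:short}
There are $\eps_0,\delta_0\in(0,1)$ and $C_1\geq1$, independent of the varifold solution, with the following property. Let $0<\eps\leq\eps_0$, and let $t_1<t_2\leq t_1+\delta_0$ belong to $\mathcal T$.
\begin{itemize}
\item[i)] If $F\leq\eps^2$ on $\mathcal T\cap[t_1,t_2]$, then
\[
F(t_2)\leq C_1\Big(F(t_1)+\eps^3+L(\eps)\eps^2\int_{t_1}^{t_2}K^2\dd t\Big).
\]
\item[ii)] If $E(0)\leq1$, then $F(t_2)\leq C_1(F(t_1)+\eps^3)+C(\eps)\int_{t_1}^{t_2}K^2\dd t$.
\end{itemize}
\end{proposition}

\subsection{Definition of varifold and strong solutions}\label{sec:def}
A vector field $Y$ is called \emph{tangential} if $Y\cdot\nu=0$ on $\pO$. We write $D_t:=\pt+v\cdot\nabla$ and $\rho_u:=\rho(\chi_u)$, and define $\rho_v,\mu_u,\mu_v$ likewise.

\begin{definition}[Strong solution]\label{def:strong}
A pair $(\chi_v,v)$ is a \emph{strong solution} on $[0,T]$ if there are functions $\phi$ and $p$ with the following properties.
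\begin{itemize}
\item $\phi\in C^1(\overline\Om\times[0,T])$, $\nabla\phi$ is Lipschitz in $(x,t)$, and $\chi_v=1_{\{\phi>0\}}$. On $I_v(t):=\{\phi(\cdot,t)=0\}\neq\emptyset$ we have $\nabla\phi\neq0$, and $n=\nabla\phi/|\nabla\phi|$ satisfies \eqref{young}.
\item $v\in L^\infty_tW^{1,\infty}_x$ is continuous, solenoidal and tangential, and $D_t\phi=0$ on $I_v$.
\item The following function, in which derivatives are weak derivatives, lies in $L^2(0,T)$:
\begin{equation}\label{K}
K(t):=1+\|\nabla^2v\|_{L^{2,\infty}(\Om\setminus I_v(t))}+\|\nabla^3\phi\|_{L^{2,\infty}(\Om)}+\|\pt v\|_{L^4(\Om)}+\|p\|_{L^\infty(\Om)} .
\end{equation}
\item With $\mathbb T:=2\mu_v\DD v-p\Id$, for a.e.\ $t$ and all tangential $\zeta\in H^1(\Om;\R^d)$,
\begin{equation}\label{strong}
\int_\Om\rho_vD_tv\cdot\zeta+\int_\Om\mathbb T:\nabla\zeta=\sigma\int_{I_v(t)}H_{I_v}\,n\cdot\zeta .
\end{equation}
\end{itemize}
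The solution is \emph{regular} if the third condition holds with $L^2$ in place of $L^{2,\infty}$, and $\nabla v(\cdot,t)$ is H\"older continuous in each phase, uniformly in $t$. In that case $K$ is defined with the $L^2$ norms.
\end{definition}

The strong solutions of \cite{HM} are regular. To see this, transport a $C^3$ defining function of the initial phase by the flow map of \cite{HM}, and note that $\nabla p=\mu\Delta v-\rho D_tv$ is bounded in each phase. By the usual embedding and extension theorems, our regularity requirements are also met in the maximal $L^p$-regularity classes of \cite{KPW,Wilke}, where $p>d+2$. (Those papers impose no-slip conditions away from the interface.)

\begin{definition}[Varifold solution]\label{def:var}
Let $u_0\in L^2(\Om;\R^d)$ be solenoidal and $\chi_0\in BV(\Om;\{0,1\})$. A \emph{varifold solution} consists of
\begin{gather*}
u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad\chi_u\in L^\infty_tBV(\Om;\{0,1\}),\\
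0\leq V\in L^\infty_w\big(0,T;\mathcal M(\overline\Om\times\Ss)\big),\qquad b\in L^\infty(\pO\times(0,T);[0,1]),
\end{gather*}
with $u$ solenoidal and tangential. At $t=0$ we set $u=u_0$, $\chi_u=\chi_0$, $b=\chi_0|_{\pO}$ and $V_0=(|\nabla\chi_0|\llcorner\Om)\otimes\delta_{\nabla\chi_0/|\nabla\chi_0|}$. The following must hold for a.e.\ $t$.
\begin{itemize}
\item For all smooth solenoidal tangential $Y$,
\begin{align*}
\Big[\int_\Om\rho_uu\cdot Y\Big]_0^t={}&\int_0^t\!\!\int_\Om\rho_uu\cdot(\pt Y+u\cdot\nabla Y)-2\mu_u\DD u:\nabla Y\\
&-\sigma\int_0^t\Big(\int(\Id-s\otimes s):\nabla Y\dd V+\cos\alpha\int_{\pO}b\Div_{\pO}Y\Big).
\end{align*}
\item For all $\varphi\in C^\infty(\overline\Om\times[0,T])$, $\big[\int_\Om\chi_u\varphi\big]_0^t=\int_0^t\!\int_\Om\chi_u(\pt\varphi+u\cdot\nabla\varphi)$.
\item With $\mathrm{En}:=\int_\Om\frac12\rho_u|u|^2+\sigma|V_t|(\overline\Om)+\sigma\cos\alpha\int_{\pO}b$,
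\begin{equation}\label{energy}
\mathcal D(t):=\mathrm{En}(0)-\mathrm{En}(t)-\int_0^t\!\!\int_\Om2\mu_u|\DD u|^2\geq0 .
\end{equation}
\item In the sense of measures,
\begin{equation}\label{comp}
\int_{\Ss}s\dd V_t(\cdot,s)=\nabla\chi_u\ \text{ in }\Om,\qquad|b-\chi_u|\,\mathcal H^{d-1}\leq|V_t|\ \text{ on }\pO .
\end{equation}
\end{itemize}
\end{definition}

\subsection{Notation}
The mass measure of $V_t$ is $|V_t|$, and $(\nabla Y)_{ij}=\partial_jY_i$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\Om$, the material parameters, the strong solution and $\bar n$. They never depend on $\eps$, $t$ or the varifold solution. Norms $\|\cdot\|_q$ are spatial $L^q$ norms. We extend $\nu$ smoothly so that $|\nu|\leq1$ and $\nu=\nabla\dist(\cdot,\pO)$ near $\pO$. We fix an even $\eta\in C_c^\infty((-1,1);[0,1])$ with $\eta=1$ on $[-\frac12,\frac12]$.

\section{Proof of the weak-strong uniqueness principle}

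\subsection{Relative entropy inequality: Proof of Proposition~\ref{prop:rei}}
\emph{Step 1: (Smooth fields)} Suppose that $X\in H^1_tC^k_x$ for all $k$. By mollification, $X$ is allowed in the momentum balance, and $|X|^2$ and $\Div\xi$ are allowed in the transport equation. By \eqref{comp} and the boundary condition for $\xi$,
\[
\mathcal E=\mathrm{En}+\mathcal D-\int_\Om\rho_uu\cdot X+\int_\Om\frac{\rho_u}2|X|^2+\sigma\int_\Om\chi_u\Div\xi .
\]
Put $[X,\xi]:=X\cdot\nabla\xi-\xi\cdot\nabla X$. Since $\Div X=0$, we have $\Div[X,\xi]=X\cdot\nabla\Div\xi$. Definition~\ref{def:var} therefore gives, in integrated form,
\begin{align*}
\frac{\mathrm d\mathcal E}{\mathrm dt}+\int_\Om2\mu_u|\DD z|^2={}&R_{\mathrm{bulk}}-\sigma\int_{\overline\Om\times\Ss}s\cdot(\nabla X)s\dd V_t+\sigma\cos\alpha\int_{\pO}b\Div_{\pO}X\\
&+\sigma\int_\Om\chi_u\Div\big(\pt\xi+[X,\xi]\big).
\end{align*}
On $\pO$ we have $\pt\xi\cdot\nu=0$. Since $\nabla\nu$ is symmetric there, we also have
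\[
\nu\cdot[X,\xi]=X\cdot\nabla(\xi\cdot\nu)-\xi\cdot\nabla(X\cdot\nu)=-\cos\alpha\;\nu\cdot(\nabla X)\nu=\cos\alpha\Div_{\pO}X .
\]
Integrate the last term by parts and use \eqref{comp}. The right hand side becomes
\[
R_{\mathrm{bulk}}+\sigma\int_{\Om\times\Ss}Q\dd V_t-\sigma\int_{\pO\times\Ss}s\cdot(\nabla X)s\dd V_t+\sigma\cos\alpha\int_{\pO}(b-\chi_u)\Div_{\pO}X .
\]
By \eqref{comp}, the last two terms are at most $C\|\nabla X\|_\infty|V_t|(\pO)$.

\emph{Step 2: (Approximation)} Cover $\overline\Om$ by smooth volume-preserving charts which flatten the wall, and take a subordinate partition of unity $(\eta_j)$. In each chart, reflect the normal component of $\eta_jX$ oddly and the other components evenly. Mollify at scale $1/k$ with a radial kernel. The sum $Y_k$ of the resulting fields is smooth in space and tangential.

Its divergence is the sum of the mollifications of the Lipschitz functions $\nabla\eta_j\cdot X$, which add up to zero. Hence $\Div Y_k\to0$ in $C^{1/2}(\overline\Om)$. Let $X_k$ be the Helmholtz projection of $Y_k$. Schauder estimates for the Neumann problem give $X_k-Y_k\to0$ in $C^1(\overline\Om)$ and $\|X_k\|_{W^{1,\infty}}\leq C\|X\|_{W^{1,\infty}}$. The projection is bounded on $L^{4/3}$. Thus $X_k\to X$ uniformly and in $H^1_tL^{4/3}_x\cap L^2_tH^1_x$.

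Apply Step 1 to $X_k$. Since $u\in L^2_tL^4_x$, all volume integrals converge. At each $x\in\Om$, the matrix $\nabla X_k(x)$ equals, up to $o(1)$, an average of $\nabla X$ over $B_{C/k}(x)$ with density at most $Ck^d$. For a.e.\ $t$, the function $Q$ is affine in $\nabla X$ with coefficients continuous in $x$. So the functions $Q_k$ associated with $X_k$ satisfy $\limsup_k|Q_k|\leq C\overline Q$ on all of $\Om\times\Ss$. Fatou's lemma concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Integrating $1\leq2s\cdot\bar n+|s-\bar n|^2$ and using \eqref{comp} gives the first bound in
\begin{equation}\label{mass}
|V_t|(\overline\Om)\lesssim1+E(t),\qquad F(t)\lesssim1+E(0).
\end{equation}
The second follows from the first at $t=0$ and from \eqref{energy}. It thus suffices to treat small $E(0)$.

Decrease $\eps_0$ so that $C_1\eps_0\leq\frac14$. Apply Proposition~\ref{prop:short}\,ii) with one fixed small $\eps$. This yields $\delta_1\leq\min\{\delta_0,\eps_0^2\}$ such that $F(t_1)\leq\delta_1$ and $\int_{t_1}^{t_2}K^2\leq\delta_1$ imply $F\leq\eps_0^2$ on $\mathcal T\cap[t_1,t_2]$. We claim that, for a small $c>0$ and all $0<\delta\leq\delta_1$,
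\begin{equation}\label{step}
F(t_1)\leq\delta,\quad\int_{t_1}^{t_2}K^2\leq\frac{c}{L(\sqrt\delta)}\qquad\Longrightarrow\qquad\sup_{\mathcal T\cap[t_1,t_2]}F\leq2C_1\delta .
\end{equation}
Indeed, let $\eps^2$ be the maximum of $\delta$ and this supremum. Then $\eps\leq\eps_0$ and $L(\eps)\leq L(\sqrt\delta)$. Part i) of the proposition, applied with every end point in $\mathcal T\cap(t_1,t_2]$, gives $\eps^2\leq C_1\delta+\frac12\eps^2$.

Take $\delta>E(0)$ and iterate \eqref{step} with the bounds $(2C_1)^k\delta$. In every step but the last, choose the end point in $\mathcal T$ so that at least half of the permitted amount of $\int K^2$ is used. If $L=1$, a bounded number of steps reaches $T$, and $F\lesssim\delta$.

In general, put $N_k:=-\log((2C_1)^k\delta)$. As long as $e^{-N_j}\leq\delta_1$ for $j<k$ and $T$ has not been reached, we have $\sum_{j<k}N_j^{-1}\lesssim\int_0^TK^2$. Since $N_j-N_{j+1}=\log(2C_1)\leq N_j/2$, this gives $\log(N_0/N_k)\lesssim1$. So $e^{-N_k}\leq\delta^\kappa$ for some $\kappa>0$ independent of $\delta$. If $\delta^\kappa\leq\delta_1$, the iteration reaches $T$, and $F\lesssim\delta^\kappa$. Now let $\delta\downarrow E(0)$.

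If $E(t)=0$, then $u=v$, $\chi_u=\chi_v$, and $V_t$ is concentrated on $\{(x,n(x)):x\in I_v(t)\cap\Om\}$. Condition \eqref{comp} then determines $V_t$ and $b$.\qed

\section{Boundary adapted extension of the interface unit normal}\label{sec:xi}
In Sections~\ref{sec:xi}--\ref{sec:rem} the number $\eps$ is small, and
\[
\ell:=\eps^2,\qquad L:=L(\eps)\approx L(\ell).
\]

\subsection{Coordinates near the interface}
Fix $t_0\in[0,T]$. Since $|\cos\alpha|<1$, there is a smooth tangential field $Y$ with $Y\cdot n>0$ on $I_v(t_0)$. Let $M$ be the zero set of a smooth function which is close to $\phi(\cdot,t_0)$ in $C^1$. It is a compact Riemannian manifold with possibly empty boundary $\partial M\subset\pO$.

Flow $M$ along $Y$, and replace the flow parameter by the integral of the Jacobian along flow lines. This gives a smooth measure-preserving embedding $\Psi_0\colon M\times[-2a,2a]\to\overline\Om$, under which the wall corresponds to $\partial M\times[-2a,2a]$. The width $a\leq\frac12$ can be kept fixed as $M$ approaches $I_v(t_0)$. For $t$ near $t_0$, the interface is therefore the graph of a function $\gamma(\cdot,t)\colon M\to(-a,a)$.

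Finitely many such time intervals cover $[0,T]$. Let $\delta_0$ be a Lebesgue number of this cover, and work in one of the intervals. We identify the \emph{collar} $\mathcal C:=M\times(-a,a)$ with its image under the measure-preserving map
\[
\Psi(y,t):=\Psi_0\big(y',y_d+\gamma(y',t)\big).
\]
In $\mathcal C$ we have $\chi_v=1_{\{y_d>0\}}$ and $|y_d|\approx\dist(\cdot,I_v)$. Outside $\mathcal C$ this distance is bounded below. Put $\tv_k:=\partial_k\Psi$. The derivatives $\nabla_{y,t}\tv_k$ are bounded, and they are Lipschitz in $y_d$.

We write vector fields as $Y=\sum_kY_k\tv_k=(Y',Y_d)$, and denote by $\nabla'$ and $\Div'$ the operators on $M$. Then $\Div Y=\Div'Y'+\partial_dY_d$, and $Y$ is tangential exactly when $Y'$ is tangent to $\partial M$. In these coordinates $\pt$ is taken at fixed $y$, so
\begin{equation}\label{kin}
\pt\gamma=v_d(\cdot,0),\qquad D_t=\pt+v'\cdot\nabla'+(v_d-\pt\gamma)\partial_d .
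\end{equation}
Set $g^*(y'):=\operatorname{ess\,sup}_{|y_d|<a}|g(y',y_d)|$. From $(g^*)^4\lesssim\int(|g|^4+|g|^3|\partial_dg|)\dd y_d$ and $H^1\subset L^6$ we get
\begin{equation}\label{star}
\|g^*\|_{L^4(M)}\lesssim\|g\|_{H^1(\Om)} .
\end{equation}

\subsection{Mollification along the interface}
We define mollifiers $J_\tau$ on $M$, $0<\tau\leq1$, by a partition of unity and convolution in charts with a radial kernel of small support. In a boundary chart $\{y_1\geq0\}$, the first component of a vector field tangent to $\partial M$ is extended oddly. Scalars and all other components are extended by $3g(-y_1,\cdot)-2g(-2y_1,\cdot)$. These extensions preserve $H^1$, Lipschitz and $C^{1,\delta}$ bounds, and $BV$ bounds for scalars. Moreover, $J_\tau$ preserves tangency to $\partial M$.

Let $\mathsf M$ be the Hardy--Littlewood maximal operator on $M$, and let $\partial$ stand for derivatives in $(y',\tau)$. For $k\geq0$ we have the standard bounds
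\begin{equation}\label{J}
|\partial^kJ_\tau g|\lesssim\tau^{-k}\mathsf Mg,\qquad\tau^{-1}|J_\tau g-g|+\tau^k|\partial^{k+1}J_\tau g|\lesssim\mathsf M(|g|+|\nabla'g|).
\end{equation}

We say that a bounded function $g$ on $\mathcal C$ has \emph{half a derivative} if, in each chart,
\begin{equation}\label{half}
\int|g(y'+c,r)-g(y',r')|^2\dd y'\lesssim K^2\delta L(\delta)
\end{equation}
whenever $|c|,|r|,|r'|\leq\delta\leq a$ and $r,r'$ have the same sign. This includes one-sided traces, and it applies to functions on $M$ as well. The property is preserved under forming Lipschitz functions of finitely many such $g$.

\begin{lemma}\label{lem:half}
For a.e.\ $t$, the functions $\nabla'^2\gamma$, $\nabla'\pt\gamma$ and $\nabla_yv_k$ have half a derivative.
\end{lemma}

\begin{proof}
Let $g$ be $\nabla v$ or $\nabla^2\phi$, on one side of the interface. Join the two points in \eqref{half} by a vertical, a horizontal and a vertical segment. Average over the height of the horizontal segment in an interval of length $\delta$. Since $g$ is bounded, Jensen's inequality for the convex function $x^2/(1+x)$ bounds the left side of \eqref{half} by
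\[
C\delta^{-1}\int\min\{\delta^2|\nabla g|^2,\delta|\nabla g|\}\dd y\lesssim K^2\delta L(\delta).
\]
The last step follows from \eqref{K} and the layer cake formula.

Differentiating $\phi(\Psi_0(y',\gamma),t)=0$ twice expresses $\nabla'^2\gamma$ through Lipschitz functions and the trace of $\nabla^2\phi$. Next, $\nabla_yv_k$ is expressed through Lipschitz functions, $\nabla v$ and $\nabla'^2\gamma$. Finally, $\nabla'\pt\gamma=\nabla'v_d(\cdot,0)$.
\end{proof}

If $g$ has half a derivative, then $\|J_\tau g-g\|^2_{L^2(M)}\lesssim K^2\tau L(\tau)$ on slices with $|y_d|\leq\tau$. If $g$ is Lipschitz and $\nabla'g$ has half a derivative, then on these slices
\begin{equation}\label{J2}
\|\tau^{-1}(J_\tau g-g)\|_2^2+\|\nabla'(J_\tau g-g)\|_2^2+\|\tau\nabla'^2J_\tau g\|_2^2\lesssim K^2\tau L(\tau).
\end{equation}
Indeed, since the kernel is even, each expression is a combination of averaged differences of $\nabla'g$ at scale $\tau$. The strip of width $C\tau$ along $\partial M$ contributes $O(\tau)$, because the expressions are bounded.

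\subsection{Construction of the extension}
In $\mathcal C$ we regard $n$ and $H_{I_v}$ as functions of $(y',t)$.

\begin{lemma}\label{lem:xi}
There is a field $\xi$ as in Definition~\ref{def:adm}, equal to $\cos\alpha\,\nu$ outside $\mathcal C$, such that
\begin{equation}\label{xi1}
1-|\xi|^2\approx\dist^2(\cdot,I_v),\qquad|\xi-\bar n|\lesssim\dist(\cdot,I_v)+\ell,\qquad|\nabla_{x,t}\xi|\lesssim1 .
\end{equation}
There is also $A_0=A_0(y',t)$ with $0\leq A_0\lesssim1$ and $\|A_0\|_2^2\lesssim LK^2\eps^2$ such that, in $\mathcal C$,
\begin{gather}
|\nabla_{y',t}(\xi-n)|+|\Div\xi+H_{I_v}|\lesssim|y_d|+\ell+A_0,\label{xi2}\\
|\nabla_{y',t}|\xi|^2|\lesssim y_d^2,\qquad|\partial_d|\xi|^2|\lesssim|y_d|,\qquad\ell|\nabla'\Div\xi|+|\partial_d\Div\xi|\lesssim1 .\label{xi3}
\end{gather}
\end{lemma}

\begin{proof}
Along the curves $r\mapsto\Psi_0(y',r)$, solve
\[
\partial_r\mathsf R=(\partial_r\nu\otimes\nu-\nu\otimes\partial_r\nu)\mathsf R,\qquad\mathsf R|_{r=0}=\Id .
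\]
Then $\mathsf R$ is a smooth field of rotations. On the wall $|\nu|=1$, so $\nu$ solves the same equation there. Hence $\mathsf R\nu_0=\nu$ on the wall, where $\nu_0:=\nu\circ\Psi_0(\cdot,0)$. Define $\omega(y',t):=\mathsf R^{\mathsf T}n$, evaluated on the interface. This is a Lipschitz unit field with $\omega\cdot\nu_0=\cos\alpha$ on $\partial M$. By Lemma~\ref{lem:half}, $\nabla_{y',t}\omega$ has half a derivative.

Let $\omega^1:=J_\ell\omega$, where the Cartesian components are mollified as scalars. Near $\partial M$ put $\Pi(g):=\cos\alpha\,\nu_0+\sin\alpha\,g^\perp/|g^\perp|$, with $g^\perp$ the part of $g$ orthogonal to $\nu_0$. Since $\Pi(\omega)=\omega$ on $\partial M$, we have $|\Pi(\omega^1)-\omega^1|\lesssim\ell$ within distance $\ell$ of $\partial M$. Let $\omega_\ell$ be the normalization of
\[
\omega^1+\eta\big(\dist(y',\partial M)/\ell\big)\big(\Pi(\omega^1)-\omega^1\big).
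\]
Then $\omega_\ell\cdot\nu_0=\cos\alpha$ on $\partial M$, and
\[
\ell^{-1}|\omega_\ell-\omega|+|\nabla_{y',t}\omega_\ell|+\ell|\nabla'\nabla_{y',t}\omega_\ell|\lesssim1 .
\]
By the estimates after Lemma~\ref{lem:half}, $A_0:=|\nabla_{y',t}(\omega_\ell-\omega)|$ has the stated bounds. With $\beta:=(1-y_d^2)\eta(y_d/a)$, set
\[
\xi:=\beta\,\mathsf R\,\omega_\ell+(1-\beta)\cos\alpha\,\nu .
\]

This field satisfies the boundary condition, and $|\xi|\leq1-(1-|\cos\alpha|)(1-\beta)$. Moreover, $1-|\xi|^2$ is $1-\beta$ times a uniformly Lipschitz function. These facts and differentiation of the formula give \eqref{xi1}, \eqref{xi3} and the first part of \eqref{xi2}.

On the interface, $\Div\xi=\Div_{I_v}\xi+n\cdot(\nabla\xi)n$. The first term is $-H_{I_v}+O(\ell+A_0)$. The second is $O(\ell)$, because $(\nabla\xi)^{\mathsf T}\xi=0$ there. The bound on $\partial_d\Div\xi$ completes the proof of \eqref{xi2}.
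\end{proof}

\section{The height of the weak interface}\label{sec:height}
In this section and the next we assume $F\leq\eps^2$ on $\mathcal T\cap[t_1,t_2]$. Put $f:=\chi_u-\chi_v$. Let $\vartheta:=\int_0^{y_d}\eta(r/a)\dd r$ in $\mathcal C$, extended by a constant in each phase. Then
\[
\Ev:=-\int_\Om f\vartheta\approx\int_\Om|f|\dist(\cdot,I_v).
\]
On $M$ we define
\begin{gather*}
\bar f:=\int_{-a}^a|f|\dd y_d,\qquad\bar h:=-\int_{-a}^a\eta(y_d/a)f\dd y_d,\qquad h:=J_\eps\bar h,\\
\m_0:=\mathsf Mh,\qquad\m:=\mathsf M(|h|+|\nabla'h|),\qquad\m_t:=\mathsf M(\pt h).
\end{gather*}
Let $\varpi$ be the projection to $M$ of the measure $|\nabla'\chi_u|+|f|\dd y$ on $\mathcal C$. Since $\bar f^2\leq4\int|f||y_d|\dd y_d$, we have
\begin{equation}\label{vol}
\|\bar f\|_2^2+\|\m_0\|_2^2\lesssim\Ev\lesssim\eps^2 .
\end{equation}

\begin{lemma}\label{lem:height}
For bounded Borel functions $g\geq0$ on $\mathcal C$ and $\psi\geq0$ on $M$,
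\begin{align}
\int_{\mathcal C}g\dd|V_t|&\lesssim\int_Mg(y',\bar h(y'))\dd y'+\eps^2\sup g,\label{slice}\\
\int_M\psi\dd\varpi&\lesssim\eps\big(\|\psi\|_2+\eps\sup\psi\big).\label{tang}
\end{align}
Furthermore,
\begin{gather}
\m\lesssim1,\qquad\|\m\|_2+\|\m_0\|_6\lesssim\eps,\qquad|h|\lesssim\eps^{1/2},\label{h1}\\
\int_{\mathcal C}|\chi_u-1_{\{y_d>h\}}|\dd y+\int_{\mathcal C}\min\Big\{1,\frac{|y_d-h|}\eps\Big\}^2\dd|V_t|\lesssim\eps^2,\label{h2}\\
\|\m_t\|_{4/3}\lesssim\eps+\|(u-v)^*\|_4 .\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: (Slicing)} The measure $\mathfrak e:=\int(|s-\bar n|^2+y_d^2)\dd V_t(\cdot,s)$ on $\mathcal C\cap\Om$ has mass $O(\eps^2)$. We have $s\cdot\tv_d\geq c-C(|s-\bar n|^2+y_d^2)$, and $|s\cdot\tv_i|\lesssim|s-\bar n|+|y_d|$ for $i<d$. By \eqref{comp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{meas}
c|V_t|\leq\partial_d\chi_u+C\mathfrak e\ \text{ in }\mathcal C\cap\Om,\qquad\int\psi\dd|\nabla'\chi_u|\lesssim\eps\Big(\int_{\mathcal C}\psi^2\dd|V_t|\Big)^{1/2}.
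\end{equation}
By the slicing theory of $BV$ functions \cite[Section~3.11]{AFP}, the positive and negative parts of $\partial_d\chi_u$ count the upward and downward jumps of $\chi_u(y',\cdot)$, integrated over $y'$. By \eqref{meas}, the number of downward jumps has integral $O(\eps^2)$.

Call $y'$ good if $\chi_u(y',\cdot)=1_{(c',a)}$ for some $|c'|\leq a/2$. In that case $c'=\bar h(y')$. Any other fibre has a downward jump or satisfies $\int|f||y_d|\dd y_d\geq a^2/8$. So the bad set has measure $O(\eps^2)$. On each fibre, the upward jumps outnumber the downward ones by at most one. Hence $|\partial_d\chi_u|$ has mass $O(\eps^2)$ above the bad set. Together with \eqref{meas} and $|V_t|(\pO)\leq\eps^2$, this proves \eqref{slice}. Then \eqref{tang} follows from \eqref{meas}, \eqref{slice} and \eqref{vol}.

\emph{Step 2: (Mollification)} We have $|\bar h|+|\nabla'\bar h|\lesssim\varpi$ as measures. Therefore
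\[
|h|+|\nabla'h|\lesssim\varpi_\eps(y'):=\eps^{1-d}\varpi(B_{C\eps}(y')).
\]
Averaging at scale $\eps$ maps $L^2(M)$ to $L^\infty(M)$ with norm $O(\eps^{(1-d)/2})$. This is $O(\eps^{-1})$, because $d\leq3$. By duality, \eqref{tang} gives $\|\varpi_\eps\|_2\lesssim\eps$. Taking for $\psi$ the indicator of a ball gives $\varpi_\eps\lesssim1$. The maximal theorem, the embedding $H^1(M)\subset L^6(M)$, and interpolation between $\|h\|_2$ and $\|\nabla'h\|_\infty$ now yield \eqref{h1}.

In charts, $|\bar h-h|$ is bounded by $C\eps$ times an average of translates of $\varpi$ and its reflections. Hence \eqref{tang} gives
\[
\int_M\psi\,|\bar h-h|\lesssim\eps^2\big(\|\psi\|_2+\eps\sup\psi\big).
\]
The choice $\psi=1$ and Step 1 bound the first term in \eqref{h2}. The choice $\psi=\min\{1,|\bar h-h|/\eps\}$ gives $\|\psi\|_2^2\lesssim\eps\|\psi\|_2+\eps^2$, so $\|\psi\|_2\lesssim\eps$. By \eqref{slice}, this bounds the second term.

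\emph{Step 3: (Time derivative)} For Lipschitz $\varphi$, the two transport equations give
\begin{equation}\label{ftrans}
\frac{\mathrm d}{\mathrm dt}\int_\Om f\varphi=\int_\Om f\big(D_t\varphi+(u-v)\cdot\nabla\varphi\big)-\int_M\big(\varphi\,(u-v)_d\big)(y',0)\dd y'.
\end{equation}
Take $\varphi=\psi(y')\eta(y_d/a)$, and integrate the term $f\eta\,v'\cdot\nabla'\psi$ by parts. There is no boundary term, since $v'$ is tangent to $\partial M$. We find that $\pt\bar h$ is the sum of two parts. One is a measure bounded by $C(\varpi+(u-v)^*\dd y')$. The other is a functional $\psi\mapsto\int_MY\cdot\nabla'\psi$ with $|Y|\lesssim\bar f\,(u-v)^*$. Applying $J_\eps$, we obtain
\[
\|\pt h\|_{4/3}\lesssim\|\varpi_\eps\|_2+\big(1+\eps^{-1}\|\bar f\|_2\big)\|(u-v)^*\|_4 .
\]
Now \eqref{vol} and the maximal theorem give \eqref{h3}.
\end{proof}

For $t\notin\mathcal T$ we use the representative of $h$ which is continuous in time.

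\section{Construction of the comparison velocity}\label{sec:X}

\subsection{Regularization in a thin layer}
Set
\[
W:=\fint_0^\ell v_d(\cdot,r)\dd r,\qquad B(y):=\fint_0^\ell\int_r^{y_d}v'(y',r')\dd r'\dd r .
\]
Since $\Div v=0$, we have $v=(\partial_dB,W-\Div'B)$. Define
\[
\Phi:=\eta(y_d/\eps)(J_\eps B-B),\qquad\tilde B:=B+\Phi,\qquad\tilde v:=(\partial_d\tilde B,\,W-\Div'\tilde B).
\]
The fields $B$ and $\Phi$ are tangent to $\partial M$. Outside the layer $\mathcal L:=\{|y_d|\leq\eps\}$ we have $\tilde v=v$.

\begin{lemma}\label{lem:reg}
The function $A_1:=|\nabla'(W-\pt\gamma)|$ satisfies $A_1\lesssim1$ and $\|A_1\|_2^2\lesssim LK^2\eps^2$. Moreover,
\begin{gather}
|\tilde v-v|\lesssim\eps,\qquad|\nabla\tilde v|\lesssim1,\qquad\|\nabla(\tilde v-v)\|_2^2\lesssim LK^2\eps^2,\label{r1}\\
|\nabla'(\tilde v_d-\pt\gamma)|\lesssim A_1+\eps+\min\{1,|y_d|/\eps\}.\label{r2}
\end{gather}
There is a function $g$ with $\|g\|_{L^4(\Om)}\lesssim K$ such that
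\begin{equation}\label{r3}
|\pt\tilde v'|\lesssim g,\qquad|D_t\tilde v|\lesssim g+1_{\mathcal L}|\pt W|,\qquad\|\pt W\|_{L^4(M)}\lesssim K\eps^{-1/2}.
\end{equation}
Finally, for all $\zeta\in H^1(\Om;\R^d)$,
\begin{equation}\label{r4}
\Big|\int_\Om\rho_vD_t(\tilde v-v)\cdot\zeta\Big|\lesssim K\eps\|\zeta\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $A_1$ follow from \eqref{kin} and Lemma~\ref{lem:half} with $\delta=\ell$.

We have $\tilde v-v=(\partial_d\Phi,-\Div'\Phi)$. In $\mathcal L$, the field $B$ is an average of integrals of $v'$ over intervals of length at most $2\eps$. This gives $|\tilde v-v|\lesssim\eps$. The gradient of $\tilde v-v$ is bounded by the quantities
\[
\eps^{-1}|J_\eps v'-v'|,\qquad|\nabla_y(J_\eps v'-v')|,\qquad\eps|\nabla'^2J_\eps v'|,
\]
their averages over $|y_d|\leq\eps$, and $|\nabla'\Div'B|=|\nabla'(W-v_d)|$. Each of these is bounded. By Lemma~\ref{lem:half} and \eqref{J2}, each has squared $L^2(M)$ norm $O(LK^2\eps)$ on the slices of $\mathcal L$. This proves \eqref{r1}.

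For $|y_d|\leq\eps/2$ we have $\tilde v_d=W-\Div'J_\eps B$ and $|\nabla'\Div'J_\eps B|\lesssim(|y_d|+\ell)/\eps$. This proves \eqref{r2}, which elsewhere follows from \eqref{r1}.

In $\mathcal L$ we have $|\pt B|\leq\int_{-\eps}^\eps|\pt v'|\dd y_d$. Also,
\[
\tilde v_d=v_d+\eta(y_d/\eps)\,(W-v_d-\Div'J_\eps B).
\]
These facts and \eqref{J} give the first two bounds in \eqref{r3}. H\"older's inequality gives $\|\pt W\|_4\lesssim K\ell^{-1/4}$.

Lastly, $D_t(\tilde v-v)=(\partial_d\pt\Phi,-\Div'\pt\Phi)+O(1_{\mathcal L})$. By \eqref{star}, the last term contributes $O(\eps\|\zeta\|_{H^1})$ to \eqref{r4}. In the other term we integrate by parts on each side of $\{y_d=0\}$, where $\rho_v$ is constant. The wall contributes nothing, since $\Phi$ is tangent to $\partial M$ at all times. It remains to note that $\|\pt\Phi\|_{L^2(\mathcal C)}\lesssim K\eps$ and $\|\pt\Phi(\cdot,0)\|_{L^2(M)}\lesssim K\ell^{1/2}=K\eps$.
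\end{proof}

\subsection{The displacement}
Put $h_\tau:=\eta(2\tau/a)J_{c_0\tau}h$. By \eqref{J} and \eqref{h1}, we may fix $c_0>0$ so that $|\partial_\tau h_\tau|\leq\frac12$ for all small $\eps$. Define $\theta=\theta(y,t)$ and $\tau=\tau(y,t)$ by
\[
y_d=\theta+h_\tau(y'),\qquad\tau=\sqrt{\theta^2+\eps^2}.
\]
Then $\Theta(y):=(y',\theta)$ is uniformly bi-Lipschitz and equals the identity for $|y_d|\geq a/2$. We extend it to $\Om$ by the identity. By \eqref{J},
\begin{equation}\label{q}
\begin{gathered}
|h_\tau|\lesssim\m_0,\qquad|\partial h_\tau|\lesssim\min\{\m,\m_0/\tau\},\qquad|\partial^2h_\tau|\lesssim\m/\tau,\\
|\pt h_\tau|+\tau|\pt\partial h_\tau|\lesssim\m_t .
\end{gathered}
\end{equation}
Since $\m\lesssim1$, implicit differentiation shows that $q:=y_d-\theta$ obeys the same bounds, with $\nabla_y$ in place of $\partial$.

The function $\tilde\chi:=\chi_v\circ\Theta$ equals $1_{\{y_d>h_\eps\}}$ in $\mathcal C$. We have $|h_\eps-h|\lesssim\eps\m$ and $|\theta|\leq2|y_d-h_\eps|$. Hence Lemma~\ref{lem:height} and \eqref{vol} give
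\begin{equation}\label{close}
\|\chi_u-\tilde\chi\|_{L^1(\Om)}+\int_{\mathcal C}\min\{1,|\theta|/\eps\}^2\dd|V_t|\lesssim\eps^2 .
\end{equation}

For a vector field $Y$, let $Y^\Theta$ be the field with components $Y_k\circ\Theta$. This operation preserves tangentiality. In Cartesian terms, $Y^\Theta=\mathsf A\,(Y\circ\Theta)$ with $\mathsf A=\nabla\Psi\,(\nabla\Psi\circ\Theta)^{-1}$. Since $\nabla_{y,t}\tv_k$ is Lipschitz in $y_d$, the bounds for $q$ give
\[
|\mathsf A-\Id|+|\nabla\mathsf A|+|\nabla\Theta-\Id|\lesssim\m,\qquad|D_t\mathsf A|+|D_tq|\lesssim\m+\m_t .
\]
By the chain rule and \eqref{kin}, the Cartesian derivatives satisfy
\begin{align}
|Y^\Theta-Y\circ\Theta|+|\nabla Y^\Theta-(\nabla Y)\circ\Theta|&\lesssim\m\,(|Y|+|\nabla Y|)\circ\Theta,\label{chain1}\\
|D_t\tilde v^\Theta-(D_t\tilde v)\circ\Theta|&\lesssim\m+\m_t+\m\,|D_t\tilde v|\circ\Theta .\label{chain2}
\end{align}
The left sides vanish outside $\mathcal C$. From \eqref{h1} and \eqref{r3} we also get
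\begin{equation}\label{mD}
\|\m\,D_t\tilde v\|_{L^{4/3}(\mathcal C)}\lesssim K\eps\,(1+\eps^{3/4}\eps^{-1/2})\lesssim K\eps .
\end{equation}

\subsection{Restoring incompressibility}
Fix $k\in C_c^\infty(0,1)$ with $\int k=1$ and $\int rk(r)\dd r=0$. For $\tau\leq a$ define
\[
U_\tau:=\int_0^1k(r)J_\tau v'(\cdot,\tau r)\dd r,\qquad P_\tau:=-\int_\tau^a\partial_rh_r\,U_r\dd r .
\]
Both fields are tangent to $\partial M$. We have
\begin{equation}\label{U}
\begin{gathered}
\tau^{-1}|U_\tau-v'(\cdot,0)|+|\partial U_\tau|+\tau|\partial^2U_\tau|\lesssim1,\\
\|\pt U_\tau\|_{L^4(M)}+\tau\|\pt\partial U_\tau\|_{L^4(M)}\lesssim K\tau^{-1/4}.
\end{gathered}
\end{equation}
In each chart, the kernel defining $U_\tau$ reproduces affine functions. For a regular solution with H\"older exponent $\delta$, it follows that
\begin{equation}\label{Ureg}
|\partial_\tau U_\tau|+\tau|\partial^2U_\tau|\lesssim\tau^\delta .
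\end{equation}
Differentiation in $\tau$ verifies the identity
\begin{equation}\label{S}
S_\tau:=\Div'P_\tau-\nabla'h_\tau\cdot U_\tau=\int_\tau^a\big(\nabla'h_r\cdot\partial_rU_r-\partial_rh_r\Div'U_r\big)\dd r .
\end{equation}
Both $P_\tau$ and $S_\tau$ vanish for $\tau\geq a/2$, and we extend them by zero. Inserting $\tau=\tau(y,t)$, we define
\[
Z:=\tilde B\circ\Theta+P_\tau,\qquad X:=(\partial_dZ,\,W-\Div'Z)\quad\text{in }\mathcal C .
\]
For $|y_d|\geq a/2$ we have $Z=B$ and $X=v$, so we set $X:=v$ outside $\mathcal C$. By its form $X$ is solenoidal. It is tangential because $Z$ is tangent to $\partial M$.

\begin{proposition}\label{prop:X}
The pair $(\xi,X)$ is admissible. With $w:=X-v$ and $z:=u-X$,
\begin{gather}
\|X\|_{W^{1,\infty}}\lesssim L,\qquad|w|\lesssim\eps+\m,\qquad\|w^*\|_4\lesssim\eps,\qquad\|w\|_2^2\lesssim\Ev+\eps^3,\label{X1}\\
\|\nabla X-(\nabla v)\circ\Theta\|_2\lesssim L^{1/2}K\eps,\label{X2}\\
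\|D_tX-(D_t\tilde v)\circ\Theta\|_{4/3}\lesssim K\eps+\|z\|_{H^1},\label{X3}\\
|\nabla'(X_d-\pt\gamma)|\lesssim L\m+A_1+\eps+\min\{1,|\theta|/\eps\}\quad\text{in }\mathcal C.\label{X4}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: (Decomposition)} Put $\Xi:=\tilde v'\circ\Theta-U_\tau$. Since $q=h_\tau$ and $\partial_\tau P_\tau=\partial_\tau h_\tau\,U_\tau$, the chain rule gives
\[
X=\tilde v^\Theta+N,\qquad N:=\big(-\partial_dq\;\Xi,\ \nabla'q\cdot\Xi-S_\tau\big).
\]
By \eqref{r1} and \eqref{U}, we have $|\Xi|\lesssim\tau$ and $|\nabla\Xi|\lesssim1$.

\emph{Step 2: (Size)} From \eqref{q}, \eqref{U} and \eqref{S} we obtain
\[
|N|+|w|\lesssim\eps1_{\mathcal L}+\m_0+\int_{\min\{\tau,a\}}^a\min\{\m,\m_0/r\}\dd r ,
\]
and the first term is not needed for $N$. The integral is $O(\m_0\log(2/\tau))$, and all powers of $\log(2/\tau)$ have bounded integrals along fibres. With \eqref{vol}, this bounds $\|w\|_2$. The integral is also $O(\m_0^{3/4}\m^{1/4})$. This gives $|N|\lesssim\m$, $|w|\lesssim\eps+\m$ and
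\[
\|w^*\|_4\lesssim\eps+\|\m_0\|_6^{3/4}\|\m\|_2^{1/4}\lesssim\eps .
\]

\emph{Step 3: (Gradient)} We claim that
\begin{equation}\label{gradN}
|\nabla N|\lesssim\m\,L(\tau).
\end{equation}
The terms containing $\Xi$ are $O(\m)$ by \eqref{q}, and so is $\partial_\tau S_\tau$. Differentiating \eqref{S} gives $|\nabla'S_\tau|\lesssim\int_\tau^a\m\,r^{-1}\dd r$. This proves the claim when $L(\tau)=\log(2/\tau)$.

For a regular solution, \eqref{Ureg} shows that all terms in $\nabla'S_\tau$ are $O(\m)$, except possibly $\int_\tau^a\partial_r\nabla'h_r\Div'U_r\dd r$. After an integration by parts in $r$, this term is $O(\m)$ as well.

Since $\tau\geq\eps$, the bound \eqref{gradN} gives $|\nabla N|\lesssim L\m$. Integration along fibres gives $\|\nabla N\|_2\lesssim\eps$. Together with \eqref{r1}, \eqref{r2} and \eqref{chain1}, this proves \eqref{X2}, \eqref{X4} and the rest of \eqref{X1}.

\emph{Step 4: (Time derivative)} On the support of $N$, the bounds \eqref{q}, \eqref{U} and the formula \eqref{S} give
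\[
|\pt N|\lesssim\m_t\log\frac2\tau+\m\Big(1+|\pt\tilde v'|\circ\Theta+|\pt U_\tau|+\int_\tau^a|\pt\partial U_r|\dd r\Big).
\]
Pass to the variables $(y',\theta)$, in which $\tau$ depends only on $\theta$. H\"older's inequality on $M$, \eqref{r3} and \eqref{U} yield $\|\pt N\|_{4/3}\lesssim\|\m_t\|_{4/3}+K\eps$, because $|\theta|^{-1/3}$ is integrable. Since $u-v=z+w$, the bounds \eqref{h3}, \eqref{star} and \eqref{X1} give $\|\m_t\|_{4/3}\lesssim\eps+\|z\|_{H^1}$. Combining these with $\|N\|_{H^1}\lesssim\eps$, \eqref{chain2} and \eqref{mD} proves \eqref{X3}. In particular $X\in H^1_tL^{4/3}_x$.
\end{proof}

\section{Estimates of the remainder terms: Proof of Proposition~\ref{prop:short}}\label{sec:rem}
In Steps 1--5 we assume the hypothesis of part i), and we use the pair $(\xi,X)$ constructed above. Note that $\|z\|_2\lesssim\eps$ by \eqref{X1}. Define $\zeta$ by $\zeta^\Theta=z$. This field is tangential, and $\|\zeta\|_{H^1}\approx\|z\|_{H^1}$. We write $\Err$ for any term bounded by $CL^{1/2}K\eps\|z\|_{H^1}$.

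\emph{Step 1: (Inertia)} We have $\pt X+u\cdot\nabla X=D_tX+(u-v)\cdot\nabla X$. The second summand contributes $O(L\eps^2)$ to $R_{\mathrm{bulk}}$. By \eqref{X3} and $\|z\|_4\lesssim\|z\|_2^{1/4}\|z\|_{H^1}^{3/4}$,
\[
\int_\Om\rho_uD_tX\cdot z=\int_\Om\rho_u\,(D_t\tilde v)\circ\Theta\cdot z+\Err+O\big(\eps^{1/4}\|z\|_{H^1}^{7/4}\big).
\]
Next we replace $\rho_u$ by $\rho_v\circ\Theta$. The function $l(y'):=\int_{\{|\theta|\leq\eps\}}|\chi_u-\tilde\chi|\dd y_d$ satisfies $l\lesssim\eps$ and $\|l\|_1\lesssim\eps^2$, so $\|l\|_2\lesssim\eps^{3/2}$. By \eqref{r3} and \eqref{close}, the replacement costs at most
\[
C\|\chi_u-\tilde\chi\|_2\|g\|_4\|z\|_4+C\|l\|_2\|\pt W\|_4\|z^*\|_4=\Err .
\]
Now change variables by $\Theta$, whose Jacobian is $1+O(\m)$. Using \eqref{chain1}, \eqref{mD} and then \eqref{r4}, we arrive at
\[
\int_\Om\rho_uD_tX\cdot z=\int_\Om\rho_vD_tv\cdot\zeta+\Err+O\big(\eps^{1/4}\|z\|_{H^1}^{7/4}\big).
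\]

\emph{Step 2: (Viscous stress)} We claim that
\[
\int_\Om2\mu_u\DD X:\nabla z=\int_\Om(\mathbb T\circ\Theta):\nabla z+\Err=\int_\Om\mathbb T:\nabla\zeta+\Err .
\]
The first equality follows from \eqref{X2}, \eqref{close} and $\Div z=0$. The second follows from \eqref{chain1}, a change of variables, and the bounds $|\mathbb T|\lesssim K$ and $\|\m\|_2\lesssim\eps$.

\emph{Step 3: (Curvature)} We first show that
\begin{equation}\label{curv}
\Big|\int_\Om(\chi_u-\tilde\chi)\,z\cdot\nabla\Div\xi\Big|\lesssim\eps\|z\|_{H^1}.
\end{equation}
Recall that $\|\chi_u-\tilde\chi\|_2\lesssim\eps$. With \eqref{xi3}, this bounds the integral outside $\mathcal C$ and the contribution of $z_d\,\partial_d\Div\xi$. It also bounds the contribution of $(z'-J_\ell z')\cdot\nabla'\Div\xi$, since $\|z'-J_\ell z'\|_2\lesssim\ell\|z\|_{H^1}$.

In the remaining term we integrate by parts in $y'$. The field $J_\ell z'$ is continuous and tangent to $\partial M$, and $\Div\xi$ is bounded. So this term is at most
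\[
C\eps\|\Div'J_\ell z'\|_2+C\int_M(J_\ell z')^*\big(\mathrm d\varpi+|\nabla'h_\eps|\dd y'\big).
\]
By \eqref{star}, we have $\|(J_\ell z')^*\|_2\lesssim\|z\|_{H^1}$ and
\[
\sup\,(J_\ell z')^*\lesssim\ell^{-(d-1)/4}\|z^*\|_4\lesssim\eps^{-1}\|z\|_{H^1}.
\]
Hence \eqref{tang} and \eqref{h1} prove \eqref{curv}.

Next, the divergence theorem and \eqref{xi2} give
\begin{align*}
\int_\Om\tilde\chi\,z\cdot\nabla\Div\xi&=-\int_M\big((z_d-z'\cdot\nabla'h_\eps)\Div\xi\big)(y',h_\eps)\dd y'\\
&=\int_MH_{I_v}\,\zeta_d(y',0)\dd y'+\Err=\int_{I_v}H_{I_v}\,n\cdot\zeta+\Err .
\end{align*}
Here we used $z_d(y',h_\eps)=\zeta_d(y',0)$ and the fact that $\Psi$ preserves measure, hence fluxes.

By \eqref{strong}, the main terms of Steps 1--3 cancel. Young's inequality then gives, for every $\delta>0$,
\begin{equation}\label{Rbulk}
R_{\mathrm{bulk}}\leq\delta\|z\|_{H^1}^2+C_\delta LK^2\eps^2 .
\end{equation}

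\emph{Step 4: (Surface terms)} Put $e:=1-s\cdot\xi$ and $m:=s-\xi$. Then $2e=|m|^2+1-|\xi|^2$ and $m\cdot\xi=1-|\xi|^2-e$. So \eqref{xi1} and \eqref{mass} give
\begin{equation}\label{e}
|m|^2+|m\cdot\xi|+\dist^2(\cdot,I_v)\lesssim e,\qquad\int_{\Om\times\Ss}e\dd V_t\lesssim\eps^2 .
\end{equation}
Away from the interface, $|Q|\lesssim L\lesssim Le$. In $\mathcal C$, the derivative along $X$ is
\[
D_t^X=\pt+X'\cdot\nabla'+(X_d-\pt\gamma)\partial_d,\qquad\text{with}\quad|X_d-\pt\gamma|\lesssim|y_d|+|w| .
\]
With $G:=D_t^X\xi+(\nabla X)^{\mathsf T}\xi$ we have
\[
Q=-m\cdot(\nabla X)m-m\cdot G-\tfrac12D_t^X|\xi|^2 .
\]
By \eqref{xi3}, $|D^X_t|\xi|^2|\lesssim y_d^2+|y_d||w|$.

To estimate $G$, differentiate the relation $n\cdot\tv_i=0$, which holds at $y_d=0$ for $i<d$. Since $\pt\Psi=\pt\gamma\,\tv_d$, we find for $i,k<d$ that
\[
\tv_i\cdot\pt n=-n\cdot\partial_i(\pt\gamma\,\tv_d)+O(|y_d|),\qquad\tv_i\cdot\partial_kn=-n\cdot\partial_i\tv_k+O(|y_d|).
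\]
With \eqref{xi1} and \eqref{xi2}, this yields
\begin{align*}
\tv_i\cdot D_t^X\xi&=-n\cdot\partial_i(\pt\gamma\,\tv_d)-\sum_{k<d}X_k\,n\cdot\partial_i\tv_k+O(|y_d|+\ell+A_0+|w|),\\
\xi\cdot(\nabla X)\tv_i&=n\cdot\partial_i(X_d\tv_d)+\sum_{k<d}X_k\,n\cdot\partial_i\tv_k+O\big(L(|y_d|+\ell)\big).
\end{align*}
Add the two lines and use \eqref{X1} and \eqref{X4}. For $i<d$ we obtain
\[
|G\cdot\tv_i|\lesssim L|y_d|+\Gamma,\qquad\Gamma:=L\m+A_0+A_1+\eps+\min\{1,|\theta|/\eps\}.
\]
The remaining component of $m$ is $m_d=m\cdot\nabla y_d$. Since $\nabla y_d/|\nabla y_d|=\xi+O(|y_d|+\ell)$, the bound \eqref{e} gives $|m_d|\lesssim e+\ell^2$. Also $|G|\lesssim L$. Altogether, for a.e.\ $x$ and all $s$,
\[
|Q|\lesssim L(e+\ell^2)+e^{1/2}\,\Gamma .
\]
The same bound holds everywhere for $\overline Q$, once $\m$, $A_0$ and $A_1$ are replaced by their maximal functions. These satisfy the same $L^2$ and $L^\infty$ bounds. By \eqref{slice} and \eqref{close}, the modified $\Gamma$ satisfies $\int_{\mathcal C}\Gamma^2\dd|V_t|\lesssim L^2K^2\eps^2$. Now \eqref{e} and the Cauchy--Schwarz inequality give
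\begin{equation}\label{Rsurf}
R_{\mathrm{surf}}\lesssim LK\eps^2 .
\end{equation}

\emph{Step 5: (Proof of part i)} Use \eqref{ftrans} with $\varphi=\vartheta$. This function vanishes on the interface, and $|D_t\vartheta|\lesssim|\vartheta|$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\Ev\lesssim\Ev+\|\bar f\|_2\|(u-v)^*\|_2\lesssim\eps^2+\eps\|z\|_{H^1}.
\]
Korn's inequality gives $\int_\Om2\mu_u|\DD z|^2\geq c\|z\|_{H^1}^2-C\eps^2$. Insert these bounds, \eqref{Rbulk} and \eqref{Rsurf} into Proposition~\ref{prop:rei}. We obtain
\[
(\mathcal E+\Ev)(t_2)\leq(\mathcal E+\Ev)(t_1)+CL\eps^2\int_{t_1}^{t_2}K^2\dd t .
\]
By \eqref{comp}, the two wall terms in $\mathcal E$ add up to a quantity between $\sigma(1-|\cos\alpha|)|V_t|(\pO)$ and $2\sigma|V_t|(\pO)$. Together with \eqref{xi1}, \eqref{mass} and the bound on $\|w\|_2$, this gives
\begin{equation}\label{equiv}
F\lesssim\mathcal E+\Ev+\eps^3,\qquad\mathcal E+\Ev\lesssim F+\eps^3 .
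\end{equation}
Part i) follows.

\emph{Step 6: (Proof of part ii)} Take the same $\xi$ and $X=v$. By \eqref{mass}, the quantities $\|u\|_2$ and $|V_t|(\overline\Om)$ are bounded, so \eqref{equiv} still holds. Moreover, $R_{\mathrm{bulk}}\leq C(\eps)K\|z\|_{H^1}$, while $R_{\mathrm{surf}}$ and $\frac{\mathrm d}{\mathrm dt}\Ev$ are bounded. Proposition~\ref{prop:rei} and the inequalities of Korn and Young give the claim.\qed

\section{Non-uniqueness at singular contact lines: Proof of Theorem~\ref{thm:counter}}
Write $\rho=\rho_v$ and $\mu=\mu_v$. Both are independent of $t$ and $x_3$.

\emph{Step 1: (Parallel flows are solutions)} Take $\phi=\cos\alpha-x_2$. Then $n=-e_2$ and $\nu=-(x_1,x_2,0)$ on the wall. So \eqref{young} holds, and $H_{I_v}=0$. By De Giorgi's theorem $\psi$ is bounded and continuous, and hence so is $\pt v$.

Any field $u=g(x_1,x_2,t)e_3$ is solenoidal and tangential, and it leaves $\chi_v$ invariant. It satisfies $u\cdot\nabla u=0$. By periodicity in $x_3$,
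\begin{equation}\label{par}
\int_\Om2\mu\DD u:\nabla Y=\int_\Om\mu\nabla g\cdot\nabla Y_3,\qquad\int_\Om\rho\,u\cdot(u\cdot\nabla Y)=0 .
\end{equation}
Thus \eqref{strong} follows from the eigenvalue equation.

Let $V^v:=(|\nabla\chi_v|\llcorner\Om)\otimes\delta_n$. For tangential $Y$, the divergence theorem on $I_v$ and on the wetted part of the wall gives
\begin{equation}\label{stat}
\int(\Id-s\otimes s):\nabla Y\dd V^v+\cos\alpha\int_{\pO}\chi_v\Div_{\pO}Y=0,
\end{equation}
because the two contact line terms cancel by \eqref{young}. So $(\chi_v,v,V^v,\chi_v)$ is also a varifold solution.

\emph{Step 2: (Upper bounds)} Apply a M\"obius map which sends the ends of the chord $\{x_2=\cos\alpha\}$ to $0$ and $\infty$, and then the logarithm. This maps $\mathbb B$ conformally onto the strip $\{(\varrho,\varphi)\in\R\times(0,\pi)\}$, with the fluid ``$-$'' in $\{\varphi<\alpha\}$. We have $r_c\approx e^{-|\varrho|}$. The area factor $\mathsf J$ and its derivatives are $O(e^{-2|\varrho|})$. In the strip, $-\Div(\mu\nabla\psi)=\Lambda\rho\mathsf J\psi$ with Neumann conditions.

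Let $(\mathsf e_k)_{k\geq0}$ be the Neumann eigenfunctions of $-\mu^{-1}\partial_\varphi(\mu\partial_\varphi)$, orthonormal in $L^2(\mu\dd\varphi)$. Denote the eigenvalues by $0=\lambda_0^2<\lambda_1^2<\cdots$. Matching multiples of $\cos(\lambda\varphi)$ and $\cos(\lambda(\pi-\varphi))$ at $\varphi=\alpha$ gives
\[
\mu^-\sin(\lambda\alpha)\cos(\lambda(\pi-\alpha))+\mu^+\cos(\lambda\alpha)\sin(\lambda(\pi-\alpha))=0 .
\]
This is \eqref{root}, so $\lambda_1=\lambda_*$.

The coefficients $c_k(\varrho)$ of $\psi$ are bounded and solve
\[
-c_k''+\lambda_k^2c_k=g_k:=\Lambda\int_0^\pi\rho\mathsf J\psi\,\mathsf e_k\dd\varphi,\qquad\|(g_k(\varrho))_k\|_{\ell^2}\lesssim e^{-2|\varrho|}.
\]
Hence $c_k=(2\lambda_k)^{-1}e^{-\lambda_k|\cdot|}*g_k$ for $k\geq1$. The coefficient $c_0$ converges at rate $e^{-2|\varrho|}$ at both ends. Put $\lambda=\min\{\lambda_*,1\}$. By Minkowski's inequality, $\psi(\varrho,\cdot)$ is within $Ce^{-\lambda|\varrho|}$ of a constant in $L^2(0,\pi)$ at each end of the strip.

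In the strip the interface is flat and does not meet the boundary. Local Schauder estimates for the Neumann and transmission problems therefore give $|\nabla^j_{\varrho,\varphi}\psi|\lesssim e^{-\lambda|\varrho|}$ in each phase, for $j=1,2$. In the disc this reads $|\nabla^j\psi|\lesssim r_c^{\lambda-j}$, which proves \eqref{order}.

If $(\mu^--\mu^+)\cos\alpha\leq0$, the right side of \eqref{root} is nonpositive on $(0,1)$. Then $\lambda_*\geq1$, and Theorem~\ref{thm:main} proves i).

\emph{Step 3: (A lower bound)} From now on let $(\mu^--\mu^+)\cos\alpha>0$. The left side of \eqref{root} exceeds the right side on $(0,\frac12]$ and is smaller at $1$. Thus $\lambda=\lambda_*\in(\frac12,1)$. By dominated convergence,
\[
\lim_{\varrho\to\infty}e^{\lambda\varrho}c_1(\varrho)=\frac\Lambda{2\lambda}\int_{\mathbb B}\rho\,\psi\;e^{\lambda\varrho}\mathsf e_1(\varphi)\dd x .
\]
The function $e^{\lambda\varrho}\mathsf e_1$ is not constant. It is $O(r_c^{-\lambda})$, so it lies in $L^2(\mathbb B)$. The Neumann eigenfunctions are complete in $L^2(\rho\dd x)$. Hence the limit is nonzero for some nonconstant eigenfunction $\psi$, which we now fix.

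We have $\int_0^\pi\mu|\partial_\varphi\psi|^2\dd\varphi\geq\lambda^2c_1^2$, and the Dirichlet integral is conformally invariant. Together with Step 2, this gives for small $R$
\begin{equation}\label{scal}
\int_{\{r_c<R\}}\mu|\nabla\psi|^2\gtrsim R^{2\lambda},\qquad\int_{\{r_c<R\}}|\nabla\psi|\lesssim R^{1+\lambda}.
\end{equation}

\emph{Step 4: (An additional stress)} Let $g_0:=e^{-\Lambda t}\psi$, and fix $k>1/(1-\lambda)$. For $t_*>0$ set
\[
j:=\mu\nabla g_0\,1_{\{r_c<t^k\}}1_{\{t<t_*\}},\qquad\mathcal W(t):=\int_0^t\!\!\int_{\mathbb B}j\cdot\nabla g_0=\int_0^t\!\!\int_{\mathbb B}\frac{|j|^2}\mu .
\]
By \eqref{scal}, for small $t<t_*$ we have $\|j(t)\|_1\lesssim t^{k(1+\lambda)}$ and $\mathcal W(t)\gtrsim t^{2k\lambda+1}$. Since $k(1+\lambda)>2k\lambda+1$, we can fix $t_*$ so that
\begin{equation}\label{budget}
6\|j(t)\|_1\leq\mathcal W(t)\qquad\text{for all }t\geq0 .
\end{equation}

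Let $g_1\in C_tL^2_x\cap L^2_tH^1_x$ be the variational solution of
\[
\langle\rho\,\pt g_1,\varphi\rangle+\int_{\mathbb B}(\mu\nabla g_1+j)\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\mathbb B),\qquad g_1(0)=0 .
\]
Its energy identity gives $\int_0^t\!\int\mu|\nabla g_1|^2\leq\mathcal W(t)$, and hence $|\int_0^t\!\int j\cdot\nabla g_1|\leq\mathcal W(t)$. The function $g_1$ vanishes identically on no interval $(0,t)$. Otherwise the choice $\varphi=g_0$ would give $\mathcal W(t)=0$.

\emph{Step 5: (The varifold solutions)} Where $j\neq0$, define the unit vectors
\[
s_0:=(j,0)/|j|,\qquad s_1:=(s_0-e_3)/\sqrt2,\qquad s_2:=e_3\times s_0 .
\]
For $0\leq\delta\leq\frac12$ set $u:=(g_0+\delta g_1)e_3$, $\chi_u:=\chi_v$, $b:=\chi_v|_{\pO}$ and
\[
V_t:=V^v+\frac\delta\sigma|j|\dd x\otimes\Big(\delta_{s_1}+\delta_{-s_1}+\tfrac12\delta_{s_2}+\tfrac12\delta_{-s_2}\Big).
\]
The transport equation holds by Step 1. The added measure is even in $s$, so \eqref{comp} holds. We have
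\[
2s_1\otimes s_1+s_2\otimes s_2=\Id-s_0\otimes e_3-e_3\otimes s_0 .
\]
For solenoidal $Y$, periodicity therefore gives
\[
\sigma\int(\Id-s\otimes s):\nabla Y\dd(V_t-V^v)=\delta\int_\Om j\cdot\nabla Y_3 .
\]
By \eqref{par} and \eqref{stat}, the momentum balance reduces to the equations for $g_0$ and $g_1$.

Finally, the added measure has energy $3\delta\|j(t)\|_1$. The energy identity for $g_0+\delta g_1$ and \eqref{budget} give
\[
\mathcal D(t)=\delta\int_0^t\!\!\int_{\mathbb B}j\cdot\nabla(g_0+\delta g_1)-3\delta\|j(t)\|_1\geq\delta(1-\delta)\mathcal W(t)-3\delta\|j(t)\|_1\geq0 .
\]
So each $\delta\in[0,\frac12]$ yields a varifold solution with data $(\chi_v,\psi e_3)$. By Step 4, their velocities are pairwise different on every interval $(0,t)$.\qed

\begin{thebibliography}{99}
\bibitem{Abels} H.~Abels, \emph{On generalized solutions of two-phase flows for viscous incompressible fluids}, Interfaces Free Bound. 9 (2007), 31--65.
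\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Bony} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981), 209--246.
\bibitem{FH} J.~Fischer and S.~Hensel, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.
\bibitem{FKB} M.~Fricke, M.~K\"ohne and D.~Bothe, \emph{A kinematic evolution equation for the dynamic contact angle and some consequences}, arXiv:1810.00830.
\bibitem{GKLMS} M.~V.~Gnann, H.~Kn\"upfer, K.~M.~Lam, N.~Masmoudi and J.~Sauer, \emph{Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip}, arXiv:2611.22008.
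\bibitem{HL} S.~Hensel and T.~Laux, \emph{BV solutions for mean curvature flow with constant contact angle: Allen--Cahn approximation and weak-strong uniqueness}, arXiv:2112.11150.
\bibitem{HM} S.~Hensel and A.~Marveggio, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with ninety degree contact angle and same viscosities}, J. Math. Fluid Mech. 24 (2022), Paper No.~93; arXiv:2112.11154.
\bibitem{HMo} S.~Hensel and M.~Moser, \emph{Convergence rates for the Allen--Cahn equation with boundary contact energy: the non-perturbative regime}, Calc. Var. Partial Differential Equations 61 (2022).
\bibitem{HS} S.~Hensel and K.~Stinson, \emph{Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow}, arXiv:2206.08246.
\bibitem{JS} R.~L.~Jerrard and D.~Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. 17 (2015), 1487--1515.
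\bibitem{Kellogg} R.~B.~Kellogg, \emph{On the Poisson equation with intersecting interfaces}, Applicable Anal. 4 (1974/75), 101--129.
\bibitem{KPW} M.~K\"ohne, J.~Pr\"uss and M.~Wilke, \emph{Qualitative behaviour of solutions for the two-phase Navier--Stokes equations with surface tension}, arXiv:1005.1023.
\bibitem{Lieberman} G.~M.~Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. 117 (1985), 329--352.
\bibitem{Wiedemann} E.~Wiedemann, \emph{Weak-strong uniqueness in fluid dynamics}, arXiv:1705.04220.
\bibitem{Wilke} M.~Wilke, \emph{Rayleigh--Taylor instability for the two-phase Navier--Stokes equations with surface tension in cylindrical domains}, arXiv:1703.05214.
\bibitem{Converse} \emph{A converse to the relative energy inequality for incompressible Euler flows}, preprint, arXiv:2612.45491.
\end{thebibliography}

\end{document}
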